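\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\dcl}{\operatorname{dcl}}

\title[A short proof of Eleftheriou's counting theorem]{A short proof of the counting theorem for expansions of o-minimal structures by a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
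Eleftheriou extended the Pila--Wilkie theorem to pairs $\la \cR,P\ra$, where $\cR$ is an o-minimal expansion of the real field and $P$ is a dense elementary substructure or a dense independent set. His proof for independent sets rests on a cone decomposition theorem. We replace it by an explicit rule for removing one quantifier over $P$. The rule shows that every set definable in the pair has exactly the same algebraic points as some set definable in $\cR$, and a single application of the o-minimal counting theorem finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

The counting theorem of Pila and Wilkie \cite{pw}, extended to algebraic points by Pila \cite{pila}, says that a set definable in an o-minimal expansion of the real field has few algebraic points outside its infinite connected semialgebraic subsets. Once a dense predicate is added, a definable set can be totally disconnected and still contain all algebraic points. Eleftheriou \cite{el} showed that in two classes of such expansions the theorem survives, provided that one discards the following larger part of the set.

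\begin{defn}[\cite{el}]
A set $X\sub\R^n$ is \emph{dense in} $Z\sub \R^n$ if $Z$ lies in the closure of $X\cap Z$. The \emph{algebraic trace part} $X^{alg}_t$ is the union of the sets $X\cap Z$, as $Z$ ranges over the infinite connected semialgebraic sets in which $X$ is dense.
\end{defn}

Throughout, $\cR$ is an o-minimal expansion of the real field $\overline\R$, with language $\cL$ and definable closure $\dcl$, and $P$ is a dense subset of $\R$ satisfying one of the following:
\begin{enumerate}
\item[(A)] $P$ is an elementary substructure of $\cR$;
\item[(B)] $P$ is $\dcl$-independent.
\end{enumerate}
`Definable' refers to $\la\cR,P\ra$ and `$\cL$-definable' to $\cR$, in both cases with arbitrary real parameters. We write $\cL_A$ when the parameters come from $A$.

Let $\cA$ be the field of real algebraic numbers. For $X\sub\R^n$, let $X(k,T)$ consist of those points of $X\cap\cA^n$ whose coordinates have degree at most $k$ over $\Q$ and absolute multiplicative height at most $T$. Then $X$ has \emph{few algebraic points} if $\#X(k,T)=O_{X,k,\epsilon}(T^\epsilon)$ for all $k\ge1$ and $\epsilon>0$, and \emph{many} if not. We give short proofs of the two main results of \cite{el}.

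\begin{theorem}[{\cite[Theorem 1.3]{el}}]\label{main}
If $X\sub\R^n$ is definable, then $X\sm X^{alg}_t$ has few algebraic points.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{el}}]\label{second}
Every definable set with many algebraic points has an infinite subset that is $\es$-definable in $\la\overline\R,P\ra$.
\end{theorem}

As in \cite{el}, Theorem \ref{main} is obtained in the sharper form where only semialgebraic sets over $\Q$ are used. It follows at once from Pila's theorem and the next statement, which involves no counting.

\begin{prop}\label{trace}
For every definable $X\sub\R^n$ there is an $\cL$-definable $Y\sub\R^n$ with $X\cap\cA^n=Y\cap\cA^n$.
\end{prop}

Let us compare this with earlier work. In case (A) we have $\cA\sub P$, so Proposition \ref{trace} follows from van den Dries' description of the definable subsets of $P^n$ \cite[Theorem 2]{vdd-dense}. This is how \cite{el} treats that case. We follow the same route, and include the few lines that prove the description.

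The difficulty lies in case (B), where $\cA\cap P=\es$. There \cite{el} uses the cone decomposition theorem of Eleftheriou, G\"unayd\i n and Hieronymi \cite{egh}, its strengthening through the choice property \cite{egh2}, an induction on supercones, and a second induction on large dimension. We use none of these. The only fact about pairs that we quote is near model completeness (Fact \ref{nmc}), which is one of the hypotheses from which \cite{egh} starts. The whole of the above machinery is replaced by one observation: at an algebraic point, a quantifier `$\exists w\in P$' is witnessed either by an interval of solutions or by an element of $P$ that has already been named (Lemma \ref{elim}).

The closest relative of that lemma is the theorem that, for independent $P$ too, the definable subsets of $P^n$ are traces of $\cL$-definable sets; see Dolich--Miller--Steinhorn \cite{dms} and Berenstein--Vassiliev \cite{bv}. The fact that the definable closure of a finite set contains only finitely many elements of $P$ is also used in \cite[Lemma 4.10]{el}. Our contribution is to take the trace on $\cA^n$ instead of $P^n$, and to notice that this suffices for the counting theorem.

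Section \ref{sec-alg} reduces Theorem \ref{main} to Proposition \ref{trace}. Sections \ref{sec-dense} and \ref{sec-indep} treat cases (A) and (B). The appendix concerns only the o-minimal counting theorem: it verifies the form of that theorem which is quoted without proof in \cite{el}.

\medskip
\noindent\textbf{Notation.} Inside $\dcl$ and in subscripts, juxtaposition denotes union, and tuples are identified with their sets of entries. Two sets \emph{agree on} $E$ if they have the same intersection with $E$. We use the basics of o-minimality \cite{vdd-book} freely. In particular, $\dcl$ is a pregeometry; an $\cL_A$-definable subset of $\R$ either contains an open interval or is a finite subset of $\dcl(A)$; and an $\cL_A$-definable subset of $\R^r$ that contains a tuple independent over $A$ is a neighborhood of that tuple. Note that $\cA\sub\dcl(\es)$.

\section{The algebraic trace part and algebraic points}\label{sec-alg}

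This section states the two results we quote and carries out the counting step.

\begin{defn}[\cite{el}]
A \emph{$\Q$-set} is an infinite connected set that is semialgebraic over $\Q$. For $X\sub\R^n$, let $X^{alg_\Q}$ be the union of the $\Q$-sets contained in $X$, and let $X^{alg_\Q}_t$ be the union of the sets $X\cap Z$, where $Z$ is a $\Q$-set in which $X$ is dense. Thus $X^{alg_\Q}_t\sub X^{alg}_t$.
\end{defn}

\begin{fact}[Pila \cite{pila}; see Appendix \ref{app}]\label{pila}
If $Y\sub\R^n$ is $\cL$-definable, then $Y\sm Y^{alg_\Q}$ has few algebraic points.
\end{fact}

The next lemma isolates the argument given for dense pairs in \cite[Section 3]{el}.

\begin{lemma}\label{transfer}
Suppose that $X\sub\R^n$ agrees on $\cA^n$ with an $\cL$-definable set $Y$.
\begin{enumerate}
\item[(i)] The set $X\sm X^{alg_\Q}_t$ has few algebraic points.
\item[(ii)] If $X$ has many algebraic points, then there is an injective map $\gamma:(0,1)\to Y$ that is semialgebraic over $\Q$.
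\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z\sub Y$ be a $\Q$-set. Since $\cA\preccurlyeq\overline\R$, every box with rational corners that meets $Z$ also meets $Z\cap\cA^n$, which is a subset of $X$. So $X$ is dense in $Z$, and $X\cap Z\sub X^{alg_\Q}_t$. Hence every algebraic point of $X\sm X^{alg_\Q}_t$ lies in $Y\sm Y^{alg_\Q}$, and Fact \ref{pila} applies.

(ii) By Fact \ref{pila}, $Y$ contains a $\Q$-set, and hence a semialgebraic cell over $\Q$ of dimension $d>0$. A coordinate projection maps this cell bijectively onto an open subset of $\R^d$. Lift a segment with rational endpoints.
\end{proof}

The second result is due to van den Dries \cite[Theorem 1]{vdd-dense} in case (A), where $P=\R$ is trivial, and to Dolich, Miller and Steinhorn \cite[2.9]{dms} in case (B).

\begin{fact}[Near model completeness]\label{nmc}
Every definable subset of $\R^n$ is a boolean combination of sets $\{x:\exists z\in P^m\ \varphi(x,z)\}$, where $\varphi$ is an $\cL$-formula with real parameters.
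\end{fact}

Fix a definable $X\sub\R^n$ for Sections \ref{sec-dense} and \ref{sec-indep}, and write it in this form. Among the parameters that occur, choose a maximal tuple $b$ independent over $P$. The others lie in $\dcl(bP_0)$ for some finite $P_0\sub P$. After adding dummy variables, $X$ is therefore a boolean combination of sets
$$X_\varphi=\{x\in\R^n:\exists z\in P^m\ \varphi(b,x,z)\},\qquad \varphi(u,x,z)\text{ an $\cL_{P_0}$-formula},$$
all with the same $b$, $P_0$ and $m$, which we also fix. Agreement on a set $E$ is preserved by boolean operations. So $X$ agrees on $E$ with an $\cL$-definable set as soon as each $X_\varphi$ does.

\section{Dense pairs}\label{sec-dense}

Assume (A). The following lemma is part of \cite[Theorem 2]{vdd-dense}.

\begin{lemma}\label{pair}
The set $X$ agrees on $P^n$ with an $\cL$-definable set $Y$.
\end{lemma}

\begin{proof}
We show that $X_\varphi$ agrees on $P^n$ with the $\cL$-definable set
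$$Y_\varphi=\{x:\text{for some $z\in\R^m$ and some open box $U\ni b$, }\ \forall u\in U\ \varphi(u,x,z)\}.$$
Let $a\in P^n$. If $\varphi(b,a,g)$ holds with $g\in P^m$, then $\{u:\varphi(u,a,g)\}$ is $\cL_P$-definable and contains $b$. It is thus a neighborhood of $b$, and $a\in Y_\varphi$. Conversely, let $a\in Y_\varphi$, and shrink the box $U$ so that its corners are rational. The $\cL_P$-formula $\forall u\in U\,\varphi(u,a,z)$ has a solution $z$ in $\R^m$, and hence one in $P^m$. Taking $u=b$ gives $a\in X_\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace} and Theorems \ref{main} and \ref{second} in case (A)]
Since $\cA\sub P$, Lemma \ref{pair} gives Proposition \ref{trace}, and Lemma \ref{transfer}(i) gives Theorem \ref{main}. If $X$ has many algebraic points, take $\gamma$ from Lemma \ref{transfer}(ii). Then $\gamma(P\cap(0,1))$ is infinite, $\es$-definable in $\la\overline\R,P\ra$, and contained in $Y\cap P^n\sub X$.
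\end{proof}

\section{Dense independent sets}\label{sec-indep}

Assume (B). Since $P$ is independent and $b$ is independent over $P$, their union is independent. Hence
\begin{equation}\label{indep}
P\cap\dcl(bP_0F)=P_0\cup F\qquad\text{for every }F\sub P.
\end{equation}

\subsection{Removing quantifiers over $P$}

Call a point $a\in\R^n$ \emph{free} if
$$P\cap\dcl(abP_0F)=P_0\cup F\qquad\text{for every $F\sub P$ with $|F|<m$}.$$
By \eqref{indep}, every algebraic point is free.

\begin{lemma}\label{elim}
The set $X$ agrees on the set of free points with an $\cL$-definable set $Y$.
\end{lemma}

\begin{proof}
Let $\psi(x,z,w)$ be an $\cL_{bP_0}$-formula, where $z=(z_1,\dots,z_j)$, $0\le j<m$, and $w$ is a single variable. Let $\psi'(x,z)$ be the $\cL_{bP_0}$-formula
$$\big(\{w:\psi(x,z,w)\}\text{ contains an open interval}\big)\ \vee\ \bigvee_{i=1}^j\psi(x,z,z_i)\ \vee\bigvee_{p\in P_0}\psi(x,z,p).$$
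We claim that for every free $a$ and every $g\in P^j$,
\begin{equation}\label{rule}
\exists w\in P\ \psi(a,g,w)\iff\psi'(a,g).
\end{equation}
Right to left holds because $P$ is dense. For left to right, suppose that the set $\{w:\psi(a,g,w)\}$ contains some $p\in P$ but no open interval. Then it lies in $\dcl(abP_0g)$. Since $a$ is free, $p\in P_0\cup\{g_1,\dots,g_j\}$, and so $\psi'(a,g)$ holds.

Now apply \eqref{rule} to the $m$ quantifiers in the definition of $X_\varphi$, beginning with the innermost. The result is an $\cL_{bP_0}$-formula that holds at a free point $a$ if and only if $a\in X_\varphi$.
\end{proof}

\subsection{Point counting}

The main theorem is now immediate.

\begin{proof}[Proof of Proposition \ref{trace} and Theorem \ref{main} in case (B)]
Algebraic points are free, so Lemma \ref{elim} gives Proposition \ref{trace}. By Lemma \ref{transfer}(i), $X\sm X^{alg_\Q}_t$ has few algebraic points, and hence so does its subset $X\sm X^{alg}_t$.
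\end{proof}

For Theorem \ref{second} we need a definable supply of free points. Let $N=m+|P_0|+1$, and let $S$ be the set of sums of $N$ distinct elements of $P$. This set is $\es$-definable in $\la\overline\R,P\ra$, and it is dense in $\R$ because $P$ is.

\begin{lemma}\label{sums}
If $s\in S$, then every point of $\dcl(s)^n$ is free.
\end{lemma}

\begin{proof}
Otherwise there are $F\sub P$ with $|F|<m$ and $p\in P\sm(P_0\cup F)$ such that $p\in\dcl(sbP_0F)$. By \eqref{indep} and exchange, $s\in\dcl(bP_0Fp)$. Write $s=p_1+\dots+p_N$ with distinct $p_i\in P$. The set $P_0\cup F\cup\{p\}$ has fewer than $N$ elements, so it omits some $p_i$, say $p_1$. Then
$$p_1=s-p_2-\dots-p_N\in\dcl(bP_0F\,p\,p_2\dots p_N),$$
which contradicts \eqref{indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} in case (B)]
Suppose that $X$ has many algebraic points. Take $Y$ from Lemma \ref{elim} and $\gamma$ from Lemma \ref{transfer}(ii). The set $\gamma(S\cap(0,1))$ is infinite and $\es$-definable in $\la\overline\R,P\ra$. By Lemma \ref{sums} it consists of free points of $Y$, so it is contained in $X$.
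\end{proof}

\begin{remark}
Near model completeness alone does not imply Proposition \ref{trace}. The conclusion of Fact \ref{nmc} also holds for $\cR=\overline\R$ and $P=2^\Z3^\Z$ \cite[Theorem 7.5]{dg}. But $P$ and $5P$ are then disjoint sets of rationals, both dense in $(0,\infty)$, so no $\cL$-definable set agrees with $P$ on $\cA$.
\end{remark}

\appendix

\section{Pila's theorem over $\Q$}\label{app}

Pila's theorem is usually stated with semialgebraic sets over $\R$. As observed in \cite[Fact 2.3]{el}, its proof gives the version over $\Q$. So that we rely only on published statements, we check this here. The argument is not new: it is the induction of \cite{pw,pila}, arranged as in Bhardwaj--van den Dries \cite{bd}, with attention to parameters. It starts from the covering lemma of Pila and Wilkie.

\begin{fact}[{\cite{pw}; \cite[Theorems 1.2 and 1.3]{bd}}]\label{cover}
Let $d\ge1$, let $\{W_t\}$ be an $\cL$-definable family of subsets of $[-1,1]^d$ with empty interior, and let $\epsilon>0$. There are $c$ and $e$ such that, for all $t$ and all $T\ge1$, the set $W_t(1,T)$ is covered by the zero sets of at most $cT^\epsilon$ nonzero polynomials of degree at most $e$.
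\end{fact}

The polynomials can be taken over $\Q$, since vanishing at given rational points is a system of linear equations over $\Q$ in the coefficients.

\begin{lemma}\label{images}
Let $Y\sub\R^n$ be $\cL$-definable and $\epsilon>0$. Let $\{f_t:D_t\to\R^n\}_{t\in\R^l}$ be a family of maps, semialgebraic over $\Q$, with $D_t\sub[-1,1]^d$. Then $f_t(D_t(1,T))$ contains $O(T^\epsilon)$ points of $Y\sm Y^{alg_\Q}$, uniformly in $t\in\Q^l$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $U_t$ be the largest open subset of $\R^d$ that is contained in $f_t^{-1}(Y)$ and on which $f_t$ is continuous. These sets form an $\cL$-definable family. By cell decomposition, $U_t$ has boundedly many connected components, and $W_t=f_t^{-1}(Y)\sm U_t$ has empty interior.

A component of $U_t$ on which $f_t$ is constant contributes at most one point. In any other component, each rational point $q$ can be joined, by a polygonal path with rational vertices, to a point where $f_t$ takes a different value. The image of this path is a $\Q$-set in $Y$, so $f_t(q)\in Y^{alg_\Q}$. Hence $U_t$ contributes $O(1)$ points.

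By Fact \ref{cover}, $W_t(1,T)$ is covered by $O(T^{\epsilon/2})$ sets $V_u$ with $u$ rational, where $V_u$ is the zero set in $[-1,1]^d$ of the polynomial of degree at most $e$ with coefficient vector $u\ne0$. Decompose $\{(u,x):u\neq 0,\ x\in V_u\}$ into finitely many semialgebraic cells over $\Q$. For each such cell $C$, the fibers $C_u$ have empty interior, so the omission of one suitable coordinate is injective on all of them. Let $\sigma_{C,u}$ be the inverse of this projection on $C_u$. Every point of $V_u(1,T)$ has the form $\sigma_{C,u}(q)$, with $q\in[-1,1]^{d-1}$ rational of height at most $T$. By the inductive hypothesis for the families $\{f_t\circ\sigma_{C,u}\}_{(t,u)}$, each $V_u$ contributes $O(T^{\epsilon/2})$ points, uniformly in $t$ and $u$.
\end{proof}

\begin{proof}[Proof of Fact \ref{pila}]
Fix $k$. For $1\le j\le k$ and nonzero $c\in[-1,1]^{k+1}$, let $\rho_j(c)$ be the $j$-th smallest real root of $c_0+c_1x+\dots+c_kx^k$, when it exists. The partial maps $\rho_j$ are semialgebraic over $\Q$. If $\alpha\in\cA$ has degree at most $k$ and height at most $T$, then the coefficients of its minimal polynomial over $\Z$ have absolute value at most $(2T)^k$ \cite[Section 1.6]{bg}. Dividing by the largest of these absolute values, we get $\alpha=\rho_j(c)$ for some $j$ and some rational $c$ of height at most $(2T)^k$. Now apply Lemma \ref{images}, with $\epsilon/k$ in place of $\epsilon$, to each of the $k^n$ maps $\rho_{j_1}\times\dots\times\rho_{j_n}$.
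\end{proof}

\end{document}
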